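\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Cb}{\mathbb C}\newcommand{\Eb}{\mathbb E}\newcommand{\Hb}{\mathbb H}
\newcommand{\Pb}{\mathbb P}\newcommand{\Rb}{\mathbb R}\newcommand{\Zb}{\mathbb Z}
\newcommand{\Fc}{\mathcal F}\newcommand{\ind}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diam}{diam}

\title{Liouville first passage percolation at strong disorder:\\ the lower bound $\pi/(3\xi^2)$ for the distance exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liouville first passage percolation gives weight $e^{\xi h}$ to each vertex of a box of side $N$, where $h$ is a discrete Gaussian free field. Macroscopic distances are then $N^{\xi Q(\xi)+o(1)}$, and the scaling limit is the Liouville quantum gravity metric with matter central charge $25-6Q(\xi)^2$. Ding, Gwynne and Sep\'ulveda gave a lower bound on $Q(\xi)$ which is exponentially small in $\xi$. We prove that
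\[
\liminf_{\xi\to\infty}\xi^2Q(\xi)\ge\frac\pi3 .
\]
We expect $\pi/3$ to be the limit, but we do not prove the matching upper bound.

The proof looks at a metric ball from the point where an independent Brownian motion hits it. Changing the field near that point makes it jump. We bound the rate of these jumps from below by $2/\pi$ per scale, using level lines and conformal restriction. Each jump reveals a bottleneck, and a concavity argument shows that it contributes at least $\pi^2/6$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the distance exponent of Liouville first passage percolation (LFPP) when the parameter $\xi$ is large. In that regime the length of a path is carried by a few high points of the field, and one expects the metric to be governed by level-set percolation. We use this picture to obtain an explicit constant.

Section~\ref{s:back} recalls what is known about the exponent, and Section~\ref{s:main} states the result. The proof is outlined in Section~\ref{s:strat}, and Section~\ref{s:open} lists what remains open.

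\subsection{Liouville first passage percolation}\label{s:back}

Let $h_N$ be the discrete Gaussian free field (GFF) on $[-N,N]^2\cap\Zb^2$ with zero boundary values. Its covariance is $\pi/2$ times the Green's function of simple random walk. For $\xi>0$, the length of a nearest-neighbor path $P$ is $\sum_{z\in P}e^{\xi h_N(z)}$. Let $D_N$ be the distance between the boundaries of $[-N/2,N/2]^2$ and $[-N/\sqrt2,N/\sqrt2]^2$. There is a number $Q=Q(\xi)$ such that
\begin{equation}\label{e:Q}
\frac{\log D_N}{\log N}\longrightarrow\xi Q(\xi)\quad\text{in probability;}
\end{equation}
see \cite{DG23a} and \cite[Section 1.2]{DGS}. A continuum version of the model converges to the Liouville quantum gravity (LQG) metric with matter central charge $\mathbf c_{\rm M}=25-6Q^2$. This was proved in \cite{DDDF,GM21} for $Q>2$, and in \cite{DG23a,Pf,DG23b} in general.

Computing $Q(\xi)$ is a central open problem of the subject. One value, $Q(1/\sqrt6)=5/\sqrt6$, follows from the dimension of the Brownian map. Ding and Goswami \cite{DGo} obtained bounds for small $\xi$. Gwynne and Pfeffer \cite{GP} showed that $Q$ is non-negative and non-increasing, and that it tends to $0$ as $\xi\to\infty$. Ding, Gwynne and Sep\'ulveda \cite{DGS} then proved that it never vanishes:
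\begin{equation}\label{e:DGS}
Q(\xi)\ge c_0\,\xi^{-1}e^{-c_1\xi}.
\end{equation}
This leaves the question of the asymptotic behavior of $Q$, that is, of how $\mathbf c_{\rm M}$ approaches $25$.

\subsection{Main result}\label{s:main}

\begin{theorem}\label{t:main}
We have $\displaystyle\liminf_{\xi\to\infty}\xi^2Q(\xi)\ge\frac\pi3$.
\end{theorem}

Thus, for each $a<\pi/3$ and each large enough $\xi$, we have $D_N\ge N^{a/\xi}$ with probability tending to $1$. In terms of the central charge,
\[
25-\mathbf c_{\rm M}\ge\Big(\frac{2\pi^2}3-o(1)\Big)\xi^{-4}.
\]

\begin{remark}\label{r:conj}
We conjecture that $\xi^2Q(\xi)\to\pi/3$. Theorem~\ref{t:main} is one half of this statement, and the other half is not proved here. Our reason for the conjecture is heuristic. The main inequalities below become equalities if metric balls are locally close to first passage sets of the GFF, and if a typical bottleneck is approached along a single route.
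\end{remark}

\subsection{Strategy of the proof}\label{s:strat}

\subsubsection{The remaining budget}
We work with the LQG metric. Let $K$ be the set of points within distance $1$ of a fixed source, and let $x$ be the point where an independent Brownian motion hits $K$. A path from the source to $x$ may spend length $1$. Let $\rho_k$ be, roughly, the part of this budget which is left at Euclidean distance $e^{-k}$ from $x$.

By scaling, $\log\rho_k$ is about $\xi(h_{e^{-k}}(x)-Qk)$, where $h_r$ denotes circle averages. These averages are close to a martingale in $k$, because $x$ is sampled from harmonic measure. We deduce that $\log\rho_k$ decreases on average by at most $\xi Q$ per scale. The same martingale is bounded above, which forces the boundary values of the field on $K$ to be locally almost constant.

\subsubsection{Jumps of the hitting point}
Now change the field by a small constant $\eta$ near $x$. The new ball also has almost constant boundary values, for the new field. It follows that the larger of the two balls covers the level lines of height $\eta$ which run along the smaller one. An exact martingale shows that the Brownian motion avoids these lines over $m$ scales with probability at most about $e^{-2\eta m/\pi}$. So the hitting point jumps at rate at least $2/\pi$ per scale and per unit of height.

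\subsubsection{The cost of a jump}
When the field is raised locally by $t$, distances are concave functions of $e^{\xi t}$. Hence, if a jump occurs at $t_*$, then for $t<t_*$ at most a fraction $1-e^{-\xi(t_*-t)}$ of the budget survives the corresponding scales. The theorem follows from
\[
\int_0^\infty-\log(1-e^{-\xi s})\,ds=\frac{\pi^2}{6\xi},\qquad \frac2\pi\cdot\frac{\pi^2}{6}=\frac\pi3 .
\]

Several ingredients have predecessors. Ding and Li \cite{DL} combined exploration martingales with Makarov's theorem to study chemical distances in level sets. The growth of level sets with the height is described in \cite{WeW,WaW}. Martingales given by the flux of the field through a boundary arc appear in \cite{LW,ALS}. The fact that level lines cannot enter a region with high boundary values is from \cite{ASW}; we prove the version that we need.

\subsection{Open questions and extensions}\label{s:open}
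\begin{enumerate}[(Q1)]
\item Is $\limsup_{\xi\to\infty}\xi^2Q(\xi)\le\pi/3$? See Remark~\ref{r:conj}.
\item Our argument uses compactness and gives no rate. Does $Q$ have an expansion in powers of $1/\xi$?
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{s:setup} introduces the objects. Section~\ref{s:local} proves an avoidance estimate for local sets, in which the metric plays no role. Section~\ref{s:budget} bounds the loss of budget from above. Section~\ref{s:jumps} bounds the rate of jumps from below, and Section~\ref{s:proof} compares the two.

\section{Setup and notations}\label{s:setup}

\subsection{Notations}
Balls $B(z,r)$, $\dist$ and $\diam$ are Euclidean. We argue along a sequence $\xi\to\infty$ such that $\xi^2Q(\xi)\to q<\infty$, and we must show that $q\ge\pi/3$. Set
\[
S=\lfloor\xi^3\rfloor,\qquad\text{so that}\qquad QS=(q+o(1))\xi .
\]
We fix $\delta>0$ such that $1/\delta\ge10$ is an integer. Constants $c,C$ may depend on $\delta$, but not on $\xi$. A quantity is \emph{negligible} if it is $O(\xi^{-a})$ for every $a$, and an event is negligible if its probability is.

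We often use Beurling's estimate. If a connected set crosses an annulus with radii $r<R$, then Brownian motion crosses this annulus without touching the set with probability at most $C(r/R)^{1/2}$.

\subsection{The free field and the metric}
Free fields have covariance $-\log|z-w|+O(1)$. The Dirichlet product is $(f,g)_\nabla=\frac1{2\pi}\int\nabla f\cdot\nabla g$, and the height gap is $2\lambda=\pi$. Except in Section~\ref{s:local}, $h$ is a whole-plane GFF with circle averages $h_r(z)$, normalized by $h_2(0)=0$. For $f\in C_c^\infty(B(0,2))$ and $\Psi\ge0$, the Cameron--Martin formula reads
\begin{equation}\label{e:CM}
\Eb[\Psi(h)]=\Eb\big[\Psi(h+tf)\,e^{-t(h,f)_\nabla-t^2(f,f)_\nabla/2}\big].
\end{equation}

\begin{theorem}[\cite{DG23b,Pf}]\label{t:metric}
For each $\xi>0$, there is a measurable map $h\mapsto D_h$ to lower semicontinuous metrics $\Cb^2\to[0,\infty]$ with the following almost sure properties, whenever $h$ is a whole-plane GFF plus a continuous function.
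\begin{enumerate}[(i)]
\item $D_h$ is a length metric, and $D_h$-convergence implies Euclidean convergence. Disjoint circles are at positive and finite distance.
\item For $U$ open, the internal metric of $D_h$ on $U$ is determined by $h|_U$.
\item For $f$ continuous, $D_{h+f}$ is obtained by integrating $e^{\xi f}$ against $D_h$-length and minimizing over paths.
\item For $r>0$ and $z\in\Cb$, $D_h(r\cdot+z,r\cdot+z)=D_{h(r\cdot+z)+Q\log r}$, with $Q$ as in \eqref{e:Q}.
\end{enumerate}
\end{theorem}

Define
\[
A(z,r)=D_h\big(\partial B(z,r),\partial B(z,2r)\big),\qquad F(z,r)=\xi^{-1}\log A(z,r)-h_{2r}(z)-Q\log r .
\]
The law of $F(z,r)$ does not depend on $(z,r)$. It is determined by $h$ modulo constants in a neighborhood of the annulus. Let $p>0$ be a small constant depending only on $\delta$, to be chosen in Section~\ref{s:budget}. We multiply the metric by a deterministic constant so that
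\begin{equation}\label{e:quant}
\Pb(F<0)\le p\le\Pb(F\le0).
\end{equation}
This is all that we use about the law of $F$. In particular, we need no concentration that is uniform in $\xi$.

\begin{lemma}[{\cite[Lemma 3.1]{GM20}}]\label{l:annuli}
Let $0<s_1<s_2<1$, $a>0$ and $b\in(0,1)$. There are $p',C>0$ with the following property. Suppose that $r_{k+1}\le s_1r_k$, that the event $E_k$ is determined by $h$ modulo constants on $\{s_1r_k<|\cdot-z|<s_2r_k\}$, and that $\Pb(E_k)\ge1-p'$. Then the probability that fewer than $bn$ of $E_1,\dots,E_n$ occur is at most $Ce^{-an}$.
\end{lemma}

\subsection{The ball and the Brownian motion}
For a point or set $V$, let $d(V)=D_h(V,\Cb\setminus B(0,2))$. Our ball is
\[
K=\{z:d(z)\le1\}.
\]
It is closed, connected and unbounded. For open $U$, the event $\{K\subset U\}$ is determined by $h|_U$, and so is $d|_K$ on this event. Hence $K$ is a local set \cite{SS}. Given the $\sigma$-field $\Fc_K$ generated by $K$ and the field on an infinitesimal neighborhood of it, we have $h=g+h^K$ off $K$. Here $g$ is harmonic and $h^K$ is a zero-boundary GFF.

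Let $\beta$ be an independent Brownian motion from $0$. Let $\tau$ be its hitting time of $K$, and $x=\beta_\tau$. Let $\Pi_1\subset\Pi_2\subset\cdots$ be Poisson processes on $\Rb_+$, independent of $(h,\beta)$, where $\Pi_k$ has rate $e^{2k}$. Let $s_k$ be the first point of $\Pi_k$ in $[\tau,\infty)$. The \emph{budget at scale $k$} is
\begin{equation}\label{e:rho}
\rho_k=1-d(\beta[0,s_k])\in[0,1].
\end{equation}
It is non-increasing in $k$. Whenever we perturb the field, we keep $\beta$ and the $\Pi_k$ fixed.

\section{Preliminary results about local sets}\label{s:local}

In this section $h$ is a zero-boundary GFF in a simply connected domain. All local sets are connected to the boundary, and $h_A$ denotes the harmonic function associated with a local set $A$.

\subsection{Classical tools}
\begin{enumerate}[(L1)]
\item Let $\sigma$ be the decrease of the logarithmic conformal radius seen from $z$ when $A$ is removed. Then $\Pb(|h_A(z)|>u,\ \sigma\le s)\le2e^{-u^2/2s}$. This follows by conditioning the Laplace transform of a small circle average on $A$.
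\item Any sequence of local sets has a subsequence along which $(h,A_n,h_{A_n})$ converges in law to $(h,A,h_A)$, with $A$ local. The sets converge in the Hausdorff sense, and the functions locally uniformly off $A$. Indeed (L1) gives tightness, and the Markov decomposition passes to the limit because the Green's functions converge; compare \cite[Section 4]{SS}.
\item \cite[Lemmas 3.10 and 3.11]{SS} If $A,A'$ are local and conditionally independent given $h$, then $A\cup A'$ is local. Moreover $h_{A\cup A'}-h_A$ tends to $0$ at the points of $A$, or of the boundary, which are at positive distance from $A'$.
\item \cite{ALS} Let $v\ge0$ be harmonic with piecewise constant boundary values. There is a local set, determined by $h$, whose harmonic function is $v$ (a first passage set). For this set, $\sigma$ has the law of the hitting time of $v(z)$ by a standard Brownian motion.
\item \cite{WaW} Suppose in addition that the boundary values of $v$ are positive on an arc $I$ and vanish elsewhere. The level line of $h-v+\lambda$ between the endpoints of $I$ is a continuous simple curve determined by $h$. It meets the boundary only in $\bar I$, and its initial segments are local. The boundary values of $h$ along it are $v-2\lambda$ on the side of $I$, and $v$ on the other side. In the complementary component which is not on the side of $I$, the final harmonic function is $v$.
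\end{enumerate}

\begin{lemma}[Flux martingale]\label{l:flux}
Let $\gamma$ be a curve from the boundary whose initial segments are local sets, with harmonic functions $h_t$. Let $\Sigma$ be a closed boundary arc. Until $\gamma$ meets $\Sigma$, the flux $X_t=\int_\Sigma\partial_nh_t$ (with the inward normal) is a continuous local martingale. Moreover, $e^{-\langle X\rangle_t/2}$ is the probability that a Brownian excursion between the endpoints of $\Sigma$ avoids $\gamma[0,t]$.
\end{lemma}

\begin{proof}
By conformal invariance, take the domain $\Hb$ and $\Sigma=[a,b]$. Let $\Phi_t$ map the component adjacent to $\Sigma$ onto $\Hb$. The processes $h_t(z)$ are continuous local martingales, and their covariation is the decrease of the Green's function \cite[Proposition 6.5]{MS}. Since $\partial_n\partial_nG_\Hb(s,s')=2(s-s')^{-2}$,
\[
\langle X\rangle_t=2\iint_{\Sigma^2}\Big(\frac1{(s-s')^2}-\frac{\Phi_t'(s)\Phi_t'(s')}{(\Phi_t(s)-\Phi_t(s'))^2}\Big)ds\,ds'
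=-2\log\frac{\Phi_t'(a)\Phi_t'(b)(a-b)^2}{(\Phi_t(a)-\Phi_t(b))^2}.
\]
The last fraction is the avoidance probability, by the restriction formula \cite{LSW,Vi}.
\end{proof}

\subsection{An avoidance estimate}

\begin{proposition}\label{p:avoid}
Let $A$ be a local set in $\Hb$, and let $\hat\beta$ be an independent Brownian excursion from $\infty$ to $0$. Let $u$ be a deterministic harmonic function with $0\le u\le\eta$, and let $J\ge1$. Let $E$ be the event that $\hat\beta$, stopped when it hits $\{|z|=e^{-J}\}$, lies in a component of $\Hb\setminus A$ on which $h_A=u$. Then, with $C$ universal,
\[
\Pb(E)\le\exp\Big(-\frac1\pi\int_{|s|\ge1}u(s)\frac{ds}{|s|}\Big)+C\eta+Ce^{-J}.
\]
\end{proposition}

\begin{proof}
Fix $L>1$ and $I=\{s\in\Rb:1\le|s|\le L\}$. Let $\bar u$ be harmonic with piecewise constant boundary values, which lie in $(0,\eta]$ on $I$ and vanish off $I$. We choose it so that $\int_I|\bar u-u|\le\alpha$. At the end we let $\alpha\to0$, and then $L\to\infty$. Let $\hat\beta^\circ$ be the part of $\hat\beta$ between its hitting times of the radii $2L$ and $e^{-J}$.

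\medskip\noindent\textbf{Step 1.} We enlarge $A$ to a local set $A'$ with the following property. On $E$, except with a probability that tends to $0$ with $\alpha$, the path $\hat\beta^\circ$ lies in a component of $\Hb\setminus A'$ on which $h_{A'}\ge\bar u+\alpha$.

Up to a small probability, it suffices to treat the components of finitely many fixed points. So fix $z_0$, and suppose that $h_A=u$ on its component $O_0$. Let $r_0$ be $\alpha$ plus the harmonic extension to $\Hb$ of $(\bar u-u)^+$. Then $h_A+r_0\ge\bar u+\alpha$ on $O_0$, and $r_0(z_0)\to0$ with $\alpha$.

Suppose that a domain $O_n$ and a bounded harmonic function $r_n\ge0$ on it are given. Choose a harmonic $v_n\ge0$ on $O_n$ with piecewise constant boundary values, such that the harmonic extension $r_{n+1}$ of $|r_n-v_n|$ satisfies $r_{n+1}(z_0)\le r_n(z_0)/2$. Add the set given by (L4) for $v_n$ in $O_n$, and let $O_{n+1}$ be the new component of $z_0$.

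The inequality $h_A+v_0+\dots+v_{n-1}+r_n\ge\bar u+\alpha$ is preserved. So the limiting local set has harmonic function at least $\bar u+\alpha$ on the component of $z_0$. Since $\sum_nv_n(z_0)\le3r_0(z_0)$, the total decrease of the logarithmic conformal radius tends to $0$ in probability with $\alpha$. Hence the new component contains any given compact subset of $O_0$ with probability tending to $1$.

\medskip\noindent\textbf{Step 2.} Let $\gamma_+$ be the level line of (L5) for the boundary data $\bar u\ind_{[1,L]}$. In the component of its complement adjacent to $\Rb_-$, apply (L5) again to the remaining zero-boundary field, with data $\bar u\ind_{[-L,-1]}$. Call the second curve $\gamma_-$. The boundary values of $h$ along both curves are at most $\bar u$. We claim that neither curve meets a component $O$ of $\Hb\setminus A'$ on which $h_{A'}\ge\bar u+\alpha$.

We write the argument for $\gamma=\gamma_+$. For $\gamma_-$, one adds $\gamma_+$ to all the sets below. Fix a rational time $t_0$, and work on the event $\gamma(t_0)\in O$. Let $t_1>t_0$ be the next time at which $\gamma$ reaches $\partial O$. Let $\Omega$ be the component of $O\setminus\gamma[0,t_0]$ into which $\gamma$ continues, and put $H_t=h_{A'\cup\gamma[0,t]}$.

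By (L3), for $t_0<t<t_1$ the function $H_t-H_{t_0}$ is bounded and vanishes on $\partial\Omega$ away from $\gamma(t_0)$. On $\gamma[t_0,t]$ it is at most $\bar u-H_{t_0}$. Since $\gamma(t_1)\notin\gamma[0,t_0]$, (L3) also gives $\bar u-H_{t_0}\le-\alpha/2$ in $\Omega$ near $\gamma(t_1)$. So there is $t'<t_1$ such that, uniformly in $t$, $H_t-H_{t_0}$ is at most a finite multiple of the harmonic measure of $\gamma[t_0,t']$ in $\Omega$.

Map $\Omega$ to the disc, and let $\Sigma$ be a rational arc not containing the image of $\gamma(t_0)$. The flux of $H_t-H_{t_0}$ through $\Sigma$ is a local martingale which stays bounded above. Its bracket is therefore finite at $t_1$, almost surely for all such $\Sigma$. But the image of $\gamma$ ends at a point different from its starting point, and hence inside some such $\Sigma$. It then separates the endpoints of $\Sigma$, and Lemma~\ref{l:flux} shows that the bracket is infinite. This proves the claim.

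\medskip\noindent\textbf{Step 3.} Apply Lemma~\ref{l:flux} to $\gamma_+$ and $\Sigma=[-\infty,0]$. The final flux is the deterministic number $\frac1\pi\int_1^L\bar u(s)\,ds/s$. Since $e^{X-\langle X\rangle/2}$ is a supermartingale,
\[
\Pb(\hat\beta\cap\gamma_+=\emptyset)\le\exp\Big(-\frac1\pi\int_1^L\bar u(s)\frac{ds}s\Big).
\]
Given $\gamma_+$ and this event, $\hat\beta$ is an excursion in the remaining domain. We repeat the argument there for $\gamma_-$, taking for $\Sigma$ the whole right side. The excursion measure from a point of $\Rb_-$ to the right side has only increased. Therefore
\begin{equation}\label{e:two}
\Pb\big(\hat\beta\cap(\gamma_+\cup\gamma_-)=\emptyset\big)\le\exp\Big(-\frac1\pi\int_I\bar u(s)\frac{ds}{|s|}\Big).
\end{equation}

It remains to replace $\hat\beta$ by $\hat\beta^\circ$. While the two curves are drawn, the flux through $[-3/4,3/4]$ stays below that of $\bar u$, which is at most $C\eta$. If one of them reaches radius $1/2$, the bracket of this flux exceeds a universal constant, by Lemma~\ref{l:flux}. This has probability at most $C\eta$. By inversion, the same holds for reaching radius $2L$. Finally, $\hat\beta$ returns to radius $1/2$ after reaching radius $e^{-J}$ with probability at most $Ce^{-J}$.

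By Steps 1 and 2, on $E$ the path $\hat\beta^\circ$ avoids both curves, up to an error that vanishes with $\alpha$. The result now follows from \eqref{e:two}.
\end{proof}

\section{Upper bound on the loss of budget}\label{s:budget}

\subsection{The ball is macroscopic}

\begin{lemma}\label{l:chi}
There is a Lipschitz function $\chi:\Cb\to[0,1]$, compactly supported in $\{0<|z|<7/4\}$ and independent of $\xi$, such that $\Eb\chi(x)\ge c$.
\end{lemma}

\begin{proof}
By \eqref{e:quant}, $\Pb(A(0,1)\le1)\ge p$. If $p$ is small enough, Lemma~\ref{l:annuli} gives $n$ such that, with probability at least $1-p/4$, $F(0,10^{-k})\ge0$ for some $1\le k\le n$. As $Q$ is bounded along our sequence, there is $C$ such that, with probability at least $p/2$,
\[
A(0,1)\le1\quad\text{and}\quad A(0,10^{-k})\ge e^{-C\xi}\text{ for some }k\le n .
\]
Add to $h$ a smooth function supported in $B(0,1)$ and equal to $C+1$ on $B(0,1/2)$. By \eqref{e:CM}, with probability at least $c$ the set $K$ meets $\partial B(0,1)$ and avoids $B(0,10^{-n})$. On this event, $10^{-n}\le|x|\le3/2$ as soon as $\beta$ surrounds $B(0,1)$ before leaving $B(0,3/2)$. Take $\chi=1$ on this annulus.
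\end{proof}

\subsection{A martingale along the Brownian path}

Set $k_0=\lceil\log^2\xi\rceil$, $k_1=\lceil(1+\delta)S\rceil$ and $k_2=\lfloor(1+2\delta)S\rfloor$. We work on the event $\mathcal G=\{\dist(0,K)>e^{-k_0}\}$. For $k\ge k_0$, let $\tau_k$ be the first time at which $\dist(\beta,K)=e^{-k}$, and put
\[
w_k=\beta_{\tau_k},\qquad M_k=g(w_k),\qquad W=\chi(w_{k_0})\ind_{\mathcal G}.
\]
Given $\Fc_K$, the sequence $(M_k)$ is a martingale. By Beurling's estimate, $\Eb|W-\chi(x)|\to0$.

Note that $M_k$ is the conditional expectation of $h_{e^{-k}/4}(w_k)$ given $(\Fc_K,\beta)$. The standard bound on the maximum of the circle averages therefore gives
\begin{equation}\label{e:L2}
\Eb[M_k^2\ind_{\mathcal G}]\le Ck^2 .
\end{equation}
Let $B$ be the closed ball with center $w_{k_1}$ and radius $e^{-(1+\delta/2)S}$, and let $b=1-d(B)\in[0,1]$. This quantity is determined by $\Fc_K$ and $w_{k_1}$.

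\begin{lemma}\label{l:good}
On $\{W>0\}$, outside a negligible event, $\rho_S\ge b$ and
\[
M_k\le\xi^{-1}\log b+Qk+C\quad\text{for some }k\in[k_1,k_2].
\]
\end{lemma}

\begin{proof}
Outside a negligible event, $B\subset B(0,15/8)$ and $x$ lies in the concentric ball of half the radius. Also, $\beta[\tau,s_S]$ contains a loop around $B$ inside $B(0,2)$, because it has of order $\delta S$ scales in which to make one. This gives $\rho_S\ge b$.

Let $z$ be a point of $e^{-2S}\Zb^2$ nearest to $x$, and let $n$ be the number of integers in $[k_1,k_2]$. We claim that, outside a negligible event, each of the following holds for at least $3n/4$ of these integers $k$. Here $r=e^{-k}$, and $\Lambda$ is a universal constant.
\begin{enumerate}[(a)]
\item $|w_k-x|\le3\Lambda r$.
\item $|M_k-h_{r/4}(w_k)|\le C$.
\item $F(z,r)\ge0$, and $|h_{r/4}(w)-h_{2r}(z)|\le C$ whenever $r/2\le|w-z|\le4\Lambda r$.
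\end{enumerate}

For (a), let $U_l=e^l\diam\beta[\tau_l,\tau_{l+1}]$. Given the past, $\Pb(U_l>u)\le Cu^{-1/2}$. Say that $l$ spoils $k\le l$ if $U_l>\Lambda e^{(l-k)/2}$. An unspoiled $k$ satisfies (a). The number $n_l$ of indices spoiled by $l$ satisfies $\Eb[e^{n_l/8}\mid\text{past}]\le1+C\Lambda^{-1/2}$. So for $\Lambda$ large, the indices $l\in[k_1,k_2+n]$ spoil at most $n/4$ indices, except with probability $e^{-cn}$. The probability that some $l>k_2+n$ spoils some $k\le k_2$ is at most $Ce^{-n/4}$.

For (b), condition on $(\Fc_K,\beta)$. The differences are circle averages of $h^K$. They form a centered Gaussian vector, with covariances at most $Ce^{-|k-l|/2}$ by Beurling's estimate. The covariance matrix thus has bounded norm. So the sum of the squares is at most $Cn$, except with probability $e^{-n}$.

For (c), first fix $z$. By \eqref{e:quant}, the event has probability at least $1-2p$ if $C$ is large. It depends on $h$ modulo constants in $\{r/5<|\cdot-z|<5\Lambda r\}$. Apply Lemma~\ref{l:annuli} along a bounded number of arithmetic progressions of indices $k$. If $p=p(\delta)$ is small enough, the failure probability is at most $Ce^{-5S}$. A union bound over the $Ce^{4S}$ possible points $z$ proves the claim.

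Take $k$ satisfying (a)--(c). Since $|w_k-x|\ge r$, we get
\[
M_k\le h_{2r}(z)+C\le\xi^{-1}\log A(z,r)+Qk+C .
\]
A path from $\partial B(0,2)$ to $x$ first reaches $B$, and then crosses $B(z,2r)\setminus B(z,r)$. As $d(x)\le1$, this gives $A(z,r)\le b$.
\end{proof}

\begin{proposition}\label{p:budget}
For each fixed $T>0$,
\begin{equation}\label{e:budget}
\Eb\big[\chi(x)\min\big(\log(1/\rho_S),T\xi^2\big)\big]\le(1+2\delta)\,q\,\xi^2\,\Eb\chi(x)+o(\xi^2).
\end{equation}
Moreover, $\Eb[W|M_{k_1}|]\le C\xi$, where $C$ may also depend on $q$.
\end{proposition}

\begin{proof}
Let $\ell=\min(\xi^{-1}\log(1/b),T\xi)\ge0$ and $\Gamma=-\ell+Qk_2+C$, with $C$ from Lemma~\ref{l:good}. Let $\kappa$ be the first $k\in[k_1,k_2]$ with $M_k\le\Gamma$, and set $\kappa=k_2$ if there is none. By optional stopping and Jensen's inequality,
\[
\Eb[W(M_{k_1}-\Gamma)^+]\le\Eb[W(M_\kappa-\Gamma)^+].
\]
The right side is negligible, by Lemma~\ref{l:good}, \eqref{e:L2} and Cauchy--Schwarz. On the other hand, $\Eb[WM_{k_1}]=\Eb[WM_{k_0}]=O(k_0)$. Hence
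\[
\Eb[W\ell]\le Qk_2\,\Eb W+O(k_0),\qquad\Eb[WM_{k_1}^+]\le C\xi .
\]
The first bound gives \eqref{e:budget}, since $\rho_S\ge b$ outside a negligible event and $\Eb|W-\chi(x)|\to0$. The second, together with $\Eb[WM_{k_1}]=O(k_0)$, gives the last assertion.
\end{proof}

\subsection{The boundary values are locally constant}

From now on, $m$ is a multiple of $2/\delta$ which is held fixed as $\xi\to\infty$. We let $j$ be an independent uniform integer in $[\sqrt S,S-2m]$, and we put
\[
\vartheta=e^{-2j-2m}.
\]
We say that $h$ is \emph{flat} if the oscillation of $g(\beta_t)$ over $t\in[\tau-e^{2m-2j},\tau-\vartheta]$ is at most $\xi^{-1/4}$.

\begin{lemma}\label{l:flat}
As $\xi\to\infty$, $\Eb[\chi(x);\,h\text{ is not flat}]\to0$.
\end{lemma}

\begin{proof}
Sample the martingale $Wg(\beta_t)$, $\tau_{k_0}\le t\le\tau_{k_1}$, at the successive times when $g(\beta)$ has moved by $\xi^{-1/4}/2$. Let $\mathcal N$ be the number of these times. Burkholder's inequality \cite{Bu} states that the square function of a martingale with $L^1$ norm at most $a$ exceeds $u$ with probability at most $Ca/u$. By Proposition~\ref{p:budget}, the variables $W^2\mathcal N\xi^{-5/2}$ are therefore tight.

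With probability tending to $1$ on $\mathcal G$, all the time windows lie in $[\tau_{k_0},\tau_{k_1}]$. A window with oscillation above $\xi^{-1/4}$ contains a sampling time, and each time belongs to at most $2m+1$ windows. There are $(1+o(1))\xi^3$ windows, so the lemma follows.
\end{proof}

\section{Jumps of the hitting point}\label{s:jumps}

Fix $\eps\in(0,1)$ and set $\eta=\eps/m$. In the rest of the paper, $o(1)$ denotes a quantity that tends to $0$ when first $\xi\to\infty$ and then $m\to\infty$.

Fix a smooth $f:\Cb\to[0,1]$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. For $z\in\frac1{10}e^{-j}\Zb^2$, set
\[
f_z=f(e^j(\cdot-z)),\qquad Z_z=(h,f_z)_\nabla .
\]
Let $(\theta_z)$ be the partition of unity given by products of tent functions on this grid, and let $\chi_z=\chi\theta_z$. The function $\chi_z$ is $Ce^j$-Lipschitz and is supported in $B(z,e^{-j}/5)$. We have
\begin{equation}\label{e:Z}
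\Eb\sum_z\chi_z(x)Z_z^2\le C .
\end{equation}
Indeed, consider the sequences consisting of one grid point at each scale, such that the corresponding $\chi_z$ are all positive at a common point. There are at most $e^{CS}$ of them. Along such a sequence, the Gaussian variables $Z_z$ have equal variances, and are independent when the scales differ by at least $2$. So the maximum over all sequences of $\sum Z_z^2$ has expectation at most $CS$. Averaging over $j$ gives \eqref{e:Z}.

The goal of this section is the following.

\begin{proposition}\label{p:jump}
Let $\mathsf a=\exp(-\frac2\pi(1-2\delta)\eps)$. Then
\[
\Eb\sum_z\chi_z(x)\ind\{\tau(h+\eta f_z)-\tau(h)\le\vartheta\}\le\mathsf a\,\Eb\chi(x)+o(1).
\]
\end{proposition}

\subsection{Conformal and Euclidean scales}

Work on $\mathcal G$, and let $O$ be the component of $0$ in $\Cb\setminus K$. It is simply connected. Let $\psi_0:\Hb\to O$ be the conformal map which sends $i$ to $0$, and $0$ to the prime end through which $\beta$ exits. Set
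\[
E_k=-\log\dist(\psi_0(ie^{-k}),K),\qquad k(j)=\min\{k\ge0:E_k\ge j\},\qquad\psi=\psi_0(e^{-k(j)}\,\cdot\,).
\]
For $l\in\Zb$, let $T_l$ be the time between the first entrance of $\beta$ in $\psi(\{|w|\le e^l\})$ and $\tau$. The next lemma is a weak form of Makarov's theorem \cite{Ma}.

\begin{lemma}\label{l:mak}
Let $Y_l$ be any one of $\log\dist(\psi(ie^l),K)$, $\log|\psi(ie^l)-x|$ and $\frac12\log T_l$. Then
\[
\lim_{|l|\to\infty}\limsup_{\xi\to\infty}\Pb\big(\mathcal G,\ |Y_l+j-l|>|l|^{2/3}\big)=0 .
\]
\end{lemma}

\begin{proof}
Condition on $K$, and let $\varphi$ map the unit disc onto $O$ with $\varphi(0)=0$. Then $\psi_0(ie^{-k})=\varphi(r_k\zeta)$, where $\zeta$ is uniform on the circle and $1-r_k\asymp e^{-k}$. By Koebe's theorems,
\[
|E_{k+1}-E_k|\le C,\qquad E_k=k-\log|\varphi'(r_k\zeta)|+O(1).
\]
The function $\log\varphi'=\sum a_nw^n$ has bounded Bloch norm, so $\sum_{N\le n<2N}|a_n|^2\le C$ for $N\ge1$. Parseval's identity then gives
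\begin{equation}\label{e:bloch}
\Eb\big[(E_{k'}-E_k-(k'-k))^2\mid K\big]\le C(1+|k'-k|).
\end{equation}

For a deterministic index $k$, the analogues of the second and third quantities differ from $-E_k$ by amounts that are tight, uniformly in $k$ and $K$. To see this, stop $\varphi^{-1}(\beta)$ when it reaches the radii $r_{(k-a)^+}$ and $r_{k+a}$. If $a$ is a large constant, these two stopping times enclose the entrance time with high probability. At both times, the hyperbolic distance to $r_k\zeta$ is tight. Now apply Koebe's theorems and Beurling's estimate.

So each deterministic $k\ge|l|$ violates the required estimates, with $E_k$ in place of $j$, with a probability that tends to $0$ as $|l|\to\infty$. Next, $|E_{k(j)}-j|\le C$, so the map $j\mapsto k(j)$ is at most $C$-to-one. On $\mathcal G$ its values lie in $[|l|,2S]$ with probability tending to $1$, by \eqref{e:bloch}. As $j$ is uniform, the lemma follows.
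\end{proof}

\subsection{Proof of Proposition~\ref{p:jump}}

\textbf{Step 1.} We first replace raising the field by lowering it. At a cost $o(1)$, we may insert three events in the left side: $h$ is flat, $|Z_z|\le\eta^{-1/2}$, and $\diam\beta[\tau,\tau+\vartheta]\le e^{-j-m/2}$. This uses Lemma~\ref{l:flat}, \eqref{e:Z} and the strong Markov property.

Apply \eqref{e:CM} to each term with $t=-\eta$. The density is $1+O(\sqrt\eta)$. By the third event, the values of $\chi_z$ at the two hitting points differ by at most $Ce^{-m/2}$, and only boundedly many $z$ are concerned.

Now sample $z$ with probabilities $\theta_z(x)$. Let $h'=h-\eta f_z$, and let $K'\supset K$, $g'$ and $\tau'$ be the objects associated with $h'$. It remains to prove that
\begin{equation}\label{e:N}
\Eb[\chi(x)\ind_{\mathcal E}]\le\mathsf a\,\Eb\chi(x)+o(1),
\end{equation}
where $\mathcal E$ is the event that $\tau-\tau'\le\vartheta$ and $h'$ is flat. By Lemmas~\ref{l:flat} and~\ref{l:mak}, we may include in $\mathcal E$ the requirements that $\mathcal G$ holds, that $h$ is flat, and that
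\begin{equation}\label{e:times}
T_{m/2}\le e^{2m-2j},\qquad T_{-(1-\delta)m}\ge2\vartheta .
\end{equation}

\medskip\noindent\textbf{Step 2.} Let $u$ be the harmonic function in $O$ with boundary values $\eta f_z$, and set
\[
\tilde h=h^K-(\eta f_z-u)\quad\text{in }O .
\]
The function $\eta f_z-u$ lies in $H_0^1(O)$ and has Dirichlet norm at most $C\eta$. Hence, given $(\Fc_K,\beta,j,z)$, the law of $\tilde h$ is equivalent to that of a zero-boundary GFF, and within $C\eta$ of it in total variation. At a cost $o(1)$ in \eqref{e:N}, we change the measure so that $\tilde h$ is such a field. Then $K'\cap O$ is a local set for $\tilde h$. In $O$ we have $h'=(g-u)+\tilde h$, and so
\begin{equation}\label{e:diff}
\tilde h_{K'}-u=g'-g\quad\text{on }O\setminus K'.
\end{equation}

Transport these objects to $\Hb$ by $\psi^{-1}$, keeping the names $\tilde h$ and $u$. Let $\hat\beta$ be the image of $\beta$. Given $\Fc_K$, the exit prime end, $j$ and $z$, it is a Brownian motion from $ie^{k(j)}$ conditioned to exit at $0$, up to a time change. It is independent of the field.

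On $\mathcal E$, we obtain two facts from \eqref{e:times} and \eqref{e:diff}. First, $\hat\beta$ avoids the image of $K'$ until it reaches radius $e^{-(1-\delta)m}$. Second, $\tilde h_{K'}-u$ oscillates by at most $2\xi^{-1/4}$ along $\hat\beta$ between its hitting times of the radii $e$ and $1$.

Lemma~\ref{l:mak} and Beurling's estimate also show that
\begin{equation}\label{e:u}
u(ie^l)/\eta\to0\quad(l\to+\infty),\qquad u(ie^l)/\eta\to1\quad(l\to-\infty).
\end{equation}
These limits hold in probability after $\xi\to\infty$, and uniformly in $m$.

\medskip\noindent\textbf{Step 3.} Fix $m$ and let $\xi\to\infty$. By (L2), we may pass to a subsequence along which all these objects and the weight $\chi(x)$ converge jointly. In the limit, given $u$ and the weight, we have a zero-boundary GFF $\tilde h$, a local set $A$, and an independent excursion $\hat\beta$ from $\infty$ to $0$.

If $\hat\beta$ hits $A$, it immediately makes small loops around the hitting point. It then also hits the approximating sets, since these are connected to the boundary. So on the limit of the events $\mathcal E$, the path $\hat\beta$ stays in one component $O'$ of $\Hb\setminus A$ before it reaches radius $e^{-(1-\delta)m}$. Moreover $\tilde h_A-u$ is constant along a non-trivial piece of $\hat\beta$. This piece contains a loop, so $\tilde h_A-u$ is constant on $O'$.

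The constant is $0$. Indeed, suppose that $A$ meets a cone $\{|\arg w-\pi/2|\le\omega\}$, with $\omega<\pi/2$, at arbitrarily large radii. Then $\hat\beta$ almost surely meets $A$ at arbitrarily large radii. So on our event, $O'$ contains the far part of every such cone. The ratio of the conformal radii of $O'$ and $\Hb$ seen from $iy$ then tends to $1$ as $y\to\infty$. By (L1), $\tilde h_A(iy)\to0$ in probability on this event, and $u(iy)\to0$ by \eqref{e:u}.

We can now apply Proposition~\ref{p:avoid}, rescaled by $r=e^{-(1-2\delta)m}$, with $J=\delta m-1$. The conditional probability of the limiting event is at most
\[
\exp\Big(-\frac1\pi\int_{|s|\ge r}u(s)\frac{ds}{|s|}\Big)+C\eta+Ce^{-\delta m}.
\]
By the Poisson formula,
\[
\int_{|s|\ge r}u(s)\frac{ds}{|s|}\ge2\int_r^1u(iy)\frac{dy}y-C\eta .
\]
By \eqref{e:u} and Harnack's inequality, the right side tends to $2(1-2\delta)\eps$ in probability as $m\to\infty$. This proves \eqref{e:N}. \qed

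\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $j_-=j-\delta m$ and $j_+=j+(1+\delta)m$. The loss of budget between these scales is
\[
\Delta=\log(\rho_{j_-}/\rho_{j_+}).
\]

\subsection{The cost of a jump}
Fix $z$ with $\chi_z(x)>0$, and let $V=\overline{B(z,2e^{-j})}$. A superscript $t$ will refer to the field $h+tf_z$.

\begin{lemma}\label{l:cost}
Suppose that $\rho_{j_+}>0$, that $\tau^\eta>s_{j_+}$, and that $\beta[\tau,s_{j_-}]$ contains a loop around $V$ inside $B(0,2)$. Then there is $t_*\in(0,\eta)$ such that, for all $t\in[0,t_*)$,
\[
\tau\le\tau^t\le s_{j_+},\qquad\rho^t_{j_-}\ge\rho_{j_+},\qquad\Delta^t\ge-\log\big(1-e^{-\xi(t_*-t)}\big).
\]
\end{lemma}

\begin{proof}
Write $v=e^{\xi t}$ and $n(v)=d^t(\beta[0,s_{j_+}])$. By Theorem~\ref{t:metric}(iii), the length of a path is the integral of $v^{f_z}$ against its $D_h$-length. Since $0\le f_z\le1$, this is concave and non-decreasing in $v>0$. So is the infimum $n$. By assumption, $n(1)<1<n(e^{\xi\eta})$. Let $v_*=e^{\xi t_*}$ solve $n(v_*)=1$.

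For $t\in[0,t_*)$ we have $\tau\le\tau^t\le s_{j_+}$. As $\Pi_{j_-}\subset\Pi_{j_+}$, the times $s_{j_\pm}$ are the same for $h+tf_z$ as for $h$.

The number $b_V=1-d^t(V)$ does not depend on $t$. The loop around $V$ gives $\rho_{j_-}^t\ge b_V$. Now consider a path from $\partial B(0,2)$ to $\beta[0,s_{j_+}]$. If it avoids $V$, its length is at least $n(e^{\xi\eta})>1$. Otherwise its length is at least $1-b_V$. Hence $n(0+)\ge1-b_V$, and concavity on $(0,v_*]$ yields
\[
\rho_{j_+}^t=1-n(v)\le(1-v/v_*)\,b_V .
\]
This is the bound on $\Delta^t$. At $t=0$ it also gives $b_V\ge\rho_{j_+}$.
\end{proof}

\subsection{Conclusion}
Fix large constants $T$ and $R$, and define
\[
\Psi=\min(\Delta,R)\,\ind\{\rho_{j_-}\ge e^{-T\xi^2}\}.
\]
We estimate $\Eb[\chi(x)\Psi]$ in two ways.

\medskip\noindent\textbf{Upper bound.} Let $j$ run through a residue class modulo $(1+2\delta)m$. The intervals $[j_-,j_+]$ are then consecutive, and contained in $[1,S]$. The sum of the corresponding values of $\Psi$ is thus at most $\min(\log(1/\rho_S),T\xi^2)+R$. Average over $j$, and use \eqref{e:budget}, $S\sim\xi^3$ and $m\eta=\eps$. We get
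\begin{equation}\label{e:up}
\xi\eta\,\Eb[\chi(x)\Psi]\le(1+2\delta)^2\,\eps\,q\,\Eb\chi(x)+o(1).
\end{equation}

\noindent\textbf{Lower bound.} Let $G_z$ be the intersection of the following events:
\begin{enumerate}[(a)]
\item $\tau(h+\eta f_z)-\tau>\vartheta$;
\item $s_{j_+}-\tau\le\vartheta$, $\diam\beta[\tau,\tau+\vartheta]\le e^{-j-m/2}$, and $\beta[\tau,s_{j_-}]$ contains a loop around $V$ inside $B(0,2)$;
\item $|Z_z|\le\eta^{-1/2}$;
\item $\rho_S\ge e^{-T\xi^2}$;
\item $\Delta<-\log(1-e^{-R})$.
\end{enumerate}
We measure events with $\Eb\sum_z\chi_z(x)\ind\{\cdot\}$. The failure of (b) has measure $o(1)$ by the strong Markov property, and so has that of (c) by \eqref{e:Z}. The failure of (d) has measure at most $2q/T+o(1)$, by \eqref{e:budget}. If (d) holds and (e) fails, then $\Psi$ is bounded below by a positive constant. By \eqref{e:up}, this has measure tending to $0$ as $\xi\to\infty$. So Proposition~\ref{p:jump} gives
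\begin{equation}\label{e:G}
\Eb\sum_z\chi_z(x)\ind_{G_z}\ge(1-\mathsf a)\,\Eb\chi(x)-2q/T-o(1).
\end{equation}

On $G_z$, Lemma~\ref{l:cost} applies. Its last inequality at $t=0$, together with (e), shows that $\xi t_*>R$. For $t<t_*$ we also have $\rho^t_{j_-}\ge e^{-T\xi^2}$ and $\chi_z(x^t)\ge\chi_z(x)-Ce^{-m/2}$. Therefore
\[
\xi\int_0^\eta\chi_z(x^t)\Psi^t\,dt\ge\big(\chi_z(x)-Ce^{-m/2}\big)I_R,\qquad I_R:=\int_0^R\min\big(-\log(1-e^{-s}),R\big)\,ds .
\]
Apply \eqref{e:CM} to $\chi_z(x)\Psi$ with the function $f_z$, for each $t\in[0,\eta]$. On (c), the density is at least $1-C\sqrt\eta$. Integrating over $t$, summing over $z$ and using \eqref{e:G}, we obtain
\begin{equation}\label{e:low}
\xi\eta\,\Eb[\chi(x)\Psi]\ge I_R\big((1-\mathsf a)\,\Eb\chi(x)-2q/T\big)-o(1).
\end{equation}

\noindent\textbf{Comparison.} By Lemma~\ref{l:chi}, $\Eb\chi(x)$ is bounded below by a constant depending only on $\delta$. Compare \eqref{e:up} with \eqref{e:low}, and let $\xi$, $m$, $T$ and $R$ tend to infinity in this order. Since $I_R\to\pi^2/6$, we find
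\[
(1+2\delta)^2\,q\ \ge\ \frac{\pi^2}6\cdot\frac{1-\exp(-\frac2\pi(1-2\delta)\eps)}{\eps}.
\]
Letting $\eps\to0$ and then $\delta\to0$ gives $q\ge\pi/3$. \qed

\end{document}
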